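\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Endpoint restriction for quadratic surfaces]
{An endpoint Fourier restriction theorem for quadratic surfaces of
maximal codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge2$ we prove that the Fourier extension operator for the
surface $(x_i,x_ix_j)_{1\le i\le j\le k}$ maps $L^{(2k+2)/k}$ to
$L^{2k+2,\infty}$, and we find the optimal Lorentz exponents. This is the
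endpoint missing from the restriction theorem of Bak, Lee and Oberlin. The
corresponding estimate for the parabola is known to be false.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge1$ and $n=k(k+3)/2$, and let $\Gamma:\R^k\to\R^n$ be the map whose
components are the monomials $x_i$ and $x_ix_j$, $1\le i\le j\le k$. Every
$k$-dimensional quadratic surface is a linear image of this one. The
extension operator
\[
\cE f(\xi)=\int_{\R^k}e^{i\inn{\xi}{\Gamma(x)}}f(x)\,dx
\]
is bounded from $L^p(\R^k)$ to $L^q(\R^n)$ exactly when
\begin{equation}\label{range}
q>q_k:=2k+2\quad\text{and}\quad \frac1p+\frac{k+2}{q}=1 .
\end{equation}
For $k=1$ this is Zygmund's theorem \cite{Z}. The case $k\ge2$ was first
studied by Prestini \cite{Pr} and Christ \cite{Ch1}, and Mockenhaupt
\cite{Mo} found the sharp range of $q$ for $k=2$. The result for all $k$ is
due to Bak and Lee \cite{BL} and to Oberlin \cite{O2}; see also \cite{G2}.

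We are concerned with the endpoint of \eqref{range}, where $q=q_k$ and
\[
p=p_k:=\frac{2k+2}{k}.
\]
When $k=1$ the Kakeya set construction of Beckner, Carbery, Semmes and Soria
\cite{BCSS} rules out even a restricted weak type inequality. Craig
\cite{Cr} extended their counterexample to all $k$-dimensional quadratic
surfaces in $\R^n$, at the exponent $q=2n/k$. For $\Gamma$ that exponent is
$k+3$, so his theorem leaves the endpoint undecided as soon as $k\ge2$. On
the positive side, Bak, Oberlin and Seeger \cite{BOS} proved the endpoint
weak type bound for nondegenerate curves in $\R^d$, $d\ge3$. Their proof
uses that Plancherel's theorem, applied to a $d$-fold product, gives
information at an exponent strictly below the critical one. For $\Gamma$,
Plancherel's theorem applies to a $(k+1)$-fold product and lands exactly on
$q_k$, just as it does for the parabola. As far as we know, the weak type
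bound at $q_k$ has been open for every $k\ge2$, even for bounded functions
with compact support. We show that the parabola is the only exception.

\begin{theorem}\label{main}
Let $k\ge2$. Then
\[
\cE:L^{p_k,q_k}(\R^k)\to L^{q_k,\infty}(\R^n)
\]
is bounded.
\end{theorem}

Since $p_k<q_k$, the operator $\cE$ is in particular of weak type
$(p_k,q_k)$. By duality,
\[
\|\widehat g\circ\Gamma\|_{L^{\frac{2k+2}{k+2}}(\R^k)}
\le C\|g\|_{L^{\frac{2k+2}{2k+1},1}(\R^n)} .
\]
Both Lorentz spaces in Theorem \ref{main} are optimal. We check in
\S\ref{lower} that boundedness from $L^{p_k,s}$ to $L^{q_k,t}$ forces
$s\le q_k$ and $t=\infty$.

The difference between $k=1$ and $k\ge2$ is that, for $k\ge 2$, transversal
products have better integrability than Plancherel's theorem provides. For
$x=(x_0,\dots,x_k)\in(\R^k)^{k+1}$ put
\[
D(x)=\det(x_1-x_0,\dots,x_k-x_0).
\]
Fix a ball $B\subset\R^k$ and a number $\nu_0>0$. We call sets
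$X_0,\dots,X_k\subset B$ {\it transversal} if $|D|\ge\nu_0$ on
$X_0\times\dots\times X_k$.

\begin{theorem}\label{trans}
Let $k\ge2$. There are $r_*<2$ and $C<\infty$, depending only on $k$, $B$
and $\nu_0$, such that
\[
\Big\|\prod_{i=0}^k\cE f_i\Big\|_{r_*}\le C\prod_{i=0}^k\|f_i\|_\infty
\]
whenever $f_0,\dots,f_k$ vanish outside transversal sets $X_0,\dots,X_k$.
\end{theorem}

We derive Theorem \ref{trans} from the multilinear theory of Bennett, Bez,
Flock and Lee \cite{BBFL}, by one step of the Bourgain--Guth decomposition
\cite{BG}. To pass to Theorem \ref{main} we use a Whitney decomposition in
the manner of Tao, Vargas and Vega \cite{TVV}. Ours is invariant under the
full affine group, and it is applied to a product of $k+2$ factors. The
additional factor moves the critical exponent into the interval $(1,2)$, so
that almost orthogonality is available on both sides of it. The argument
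relies on the affine symmetry of $\Gamma$, and we make no claim about
perturbations of the surface.

\medskip

{\it Organization.} In \S\ref{prelim} we collect facts about Lorentz spaces,
determinants and convolutions of measures on the surface. Theorem \ref{main}
is reduced to Theorem \ref{trans} in \S\ref{weak}, and Theorem \ref{trans}
is proved in \S\ref{transsect}. The examples are in \S\ref{lower}. An
appendix supplies the uniform version of the multilinear restriction
estimate that we need.

\section{Preliminaries}\label{prelim}

From now on $k\ge2$, $p=p_k$ and $q=q_k$. We identify $\xi\in\R^n$ with the
polynomial $\inn{\xi}{\Gamma(\cdot)}$. Thus $\R^n$ is the space of real
polynomials of degree at most two, modulo constants. Implicit constants may
depend on $k$, $B$, $\nu_0$ and on the exponents involved.

\medskip

{\bf Affine maps.} Let $\fA$ be the group of invertible maps $ax=Ax+b$ of
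$\R^k$, and write $|a|=|\det A|$. A left Haar measure on $\fA$ is
$|a|^{-k-1}dA\,db$. We have $\Gamma(ax)=\Gamma(b)+\tilde a\,\Gamma(x)$, where
$\tilde a$ is linear and $|\det\tilde a|=|a|^{k+2}$. Hence
\begin{equation}\label{aff}
\cE f(\xi)=|a|\,e^{i\inn\xi{\Gamma(b)}}\,\cE[f\circ a](\tilde a^T\xi).
\end{equation}

\medskip

{\bf Lorentz spaces.} Besides H\"older's inequality for weak $L^r$ spaces we
need the inequality
\begin{equation}\label{convex}
\Big\|\sum_jh_j\Big\|_{1/2,\infty}^{1/2}\lc\sum_j\|h_j\|_{1/2,\infty}^{1/2}
\end{equation}
of Stein, Taibleson and Weiss \cite{STW}.

\medskip

{\bf Determinants.} Gressman \cite[\S2]{G1} proved that for measurable
$E_i\subset\R^k$ and $\delta>0$,
\begin{equation}\label{det0}
\big|\{y\in E_1\times\dots\times E_k:|\det y|\le\delta\}\big|
\lc\delta\prod_{i=1}^k|E_i|^{1-1/k}.
\end{equation}
Translating by $x_0$ and integrating, we get
\begin{equation}\label{det}
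\big|\{x\in E_0\times\dots\times E_k:|D(x)|\le\delta\}\big|
\lc\delta\,|E_0|\prod_{i=1}^k|E_i|^{1-1/k}.
\end{equation}

\medskip

{\bf Convolutions.} The following computation is the one behind
\eqref{range}. Regard $x\in(\R^k)^{k+1}$ as a $k\times(k+1)$ matrix. Let $G$
be the subgroup of $O(k+1)$ that fixes $\mathbf 1=(1,\dots,1)$, with
normalized Haar measure $dO$. Put $F(x)=\prod_{i=0}^kf_i(x_i)$. Then
$\prod_{i=0}^k\cE f_i$ is the Fourier transform of the push-forward of
$F\,dx$ under $x\mapsto\sum_i\Gamma(x_i)$. This push-forward has a density
$h$, given by
\begin{equation}\label{density}
h\Big(\sum_{i=0}^k\Gamma(x_i)\Big)=\frac{c_k}{|D(x)|}\int_GF(xO)\,dO .
\end{equation}
To see this, use an orthonormal basis of $\R^{k+1}$ that starts with
$\mathbf 1/\sqrt{k+1}$. Then $x$ becomes a pair $(m,Y)$, with $m\in\R^k$ and
$Y$ a $k\times k$ matrix. We have $\sum x_i=\sqrt{k+1}\,m$,
$\sum x_ix_i^T=mm^T+YY^T$ and $|D(x)|=\sqrt{k+1}\,|\det Y|$. Now
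\eqref{density} is the formula $dY=c(\det S)^{-1/2}dS\,dO$ for the polar
decomposition $Y=S^{1/2}O$.

It follows that for $1\le u<\infty$,
\begin{equation}\label{hnorm}
\|h\|_u^u\lc\int|F(x)|\Big(\frac1{|D(x)|}\int_G|F(xO)|\,dO\Big)^{u-1}dx .
\end{equation}
If all $|f_i|\le\chi_E$ and $u<2$, the right side is $O(|E|^{k+2-u})$ by
\eqref{det}. The Hausdorff--Young inequality then gives the only case of
\eqref{range} that we use:
\begin{equation}\label{linear}
\|\cE f\|_s\lc|E|^{1-\frac{k+2}s}\qquad\text{if }|f|\le\chi_E,\ s>q .
\end{equation}

\section{Proof of Theorem \ref{main}: the weak type estimate}\label{weak}

In this section we assume Theorem \ref{trans}. We also use the following
refinement of the $L^2$ estimate, whose proof is postponed to the end of the
section.

\begin{lemma}\label{L2}
Let $E_0,\dots,E_k$ be transversal and $|f_i|\le\chi_{E_i}$. Then
\[
\Big\|\prod_{i=0}^k\cE f_i\Big\|_2^2\lc
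\big(\min_i|E_i|\big)^{\frac{k-1}{k+1}}\prod_{i=0}^k|E_i| .
\]
\end{lemma}

Set $r_0=q/(k+2)$, and note that $1<r_0<2$. The main step is a restricted
weak type inequality which improves when one of the sets is small.

\begin{proposition}\label{offdiag}
Let $|f_i|\le\chi_{E_i}$ for $0\le i\le k+1$. Suppose that
$|E_0|\le V_0\le V$ and that $|E_i|\le V$ for all $i$. Then
\[
\Big\|\prod_{i=0}^{k+1}\cE f_i\Big\|_{r_0,\infty}^{r_0}
\lc\cN:=V^k\Big(\frac{V_0}V\Big)^{\frac{k+1/2}{k+2}} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We use Christ's multilinear trick \cite{Ch2} together with \eqref{convex},
a combination introduced in \cite{BOS}. Let $f$ be a simple function. By
splitting $f$ according to the sets $\{f^*(2^j)<|f|\le f^*(2^{j-1})\}$ we can
write $f=\sum_{j\in\mathbb Z}c_jf_j$, where
\[
|f_j|\le2^{-j/p}\chi_{E_j},\qquad|E_j|\le2^j,\qquad c_j\ge0,\qquad
\sum_jc_j^q\lc\|f\|_{p,q}^q .
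\]
Let $F_j=|\cE f_j|$. Since $r_0/p=k/(k+2)$, Proposition \ref{offdiag} gives
\[
\|F_iF_j^{k+1}\|_{r_0,\infty}\lc2^{-(j-i)/(2q)},\qquad i\le j .
\]
The case $i=j$ says that $\|F_j\|_{q,\infty}\lc1$. Writing
$F_iF_j=(F_iF_j^{k+1})^{\frac1{k+1}}F_i^{\frac k{k+1}}$ we obtain
$\|F_iF_j\|_{q/2,\infty}\lc2^{-2c|i-j|}$ for some $c>0$. For
$J=(j_1,\dots,j_{2q})$ let $d(J)=\max j_l-\min j_l$. By H\"older's inequality
$\|F_{j_1}\cdots F_{j_{2q}}\|_{1/2,\infty}\lc2^{-2c\,d(J)}$, and so
\eqref{convex} yields
\[
\|\cE f\|_{q,\infty}^q
\le\Big\|\Big(\sum_jc_jF_j\Big)^{2q}\Big\|_{1/2,\infty}^{1/2}
\lc\sum_J2^{-c\,d(J)}\prod_{l=1}^{2q}c_{j_l}^{1/2}\lc\sum_jc_j^q .
\]
In the last step we used $\prod_lc_{j_l}^{1/2}\le\sum_lc_{j_l}^q$.
\end{proof}

{\bf A Whitney decomposition.} For $x\in(\R^k)^{k+2}$ let
$\Phi(x)=\sum_{i=0}^{k+1}\Gamma(x_i)$. Knowing $\Phi(x)$ is the same as
knowing the mean and the covariance matrix of the points $x_i$. Let
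$\Omega\subset\R^n$ be the open set on which the covariance is positive
definite. Thus $\Phi(x)\in\Omega$ if and only if the $x_i$ affinely span
$\R^k$. The group $\fA$ acts on $\R^n$ by the affine maps
$a\cdot z=\tilde az+(k+2)\Gamma(b)$, and $a\cdot\Phi(x)=\Phi(ax)$. The action
on $\Omega$ is transitive. The point $z_0$ with mean $0$ and covariance $I$
has the compact stabilizer $O(k)$. Hence $\Omega$ carries a complete
invariant Riemannian metric.

Choose a maximal $1$-separated set $\{a_w\cdot z_0\}$ in this metric. For each
compact $\mathcal C\subset\fA$ we have
\begin{equation}\label{discrete}
\#\{w:a_w\in a\,\mathcal C\}\lc_{\mathcal C}1,\qquad a\in\fA .
\end{equation}
Let $\phi\ge0$ be smooth, equal to $1$ on the metric ball of radius $1$ about
$z_0$, and supported in the closed ball $\mathcal K$ of radius $2$. Put
\[
\phi_w(z)=\phi(a_w^{-1}\cdot z)\Big/\sum_{w'}\phi(a_{w'}^{-1}\cdot z).
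\]
These functions form a partition of unity on $\Omega$, and the functions
$\phi_w(a_w\cdot z)$ form a bounded subset of $C_0^\infty(\Omega)$. Take
$\psi\in C_0^\infty(\Omega)$ equal to $1$ on $\mathcal K$. The functions
$\psi_w(z)=\psi(a_w^{-1}\cdot z)$ have boundedly overlapping supports. Since
the action is affine, their Fourier transforms all have the same $L^1$ norm.
As in \cite{TVV}, interpolation between $r=1$ and $r=2$ shows that
\begin{equation}\label{orth}
\Big\|\sum_wU_w\Big\|_r^r\lc\sum_w\|U_w\|_r^r,\qquad1\le r\le2,
\end{equation}
if the spectrum of $U_w$ lies in the support of $\phi_w$.

The set $\Phi^{-1}(\mathcal K)$ is compact and consists of spanning tuples.
In a spanning tuple, the point $x_0$ can be completed to an affine basis. Tile
$\R^k$ by cubes of a sufficiently small side length, less than $1$, and let
$\mathcal Q$ be the finite family of products
$Q=Q_0\times\dots\times Q_{k+1}$ of these cubes that meet
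$\Phi^{-1}(\mathcal K)$. By compactness there are $B$ and $\nu_0$, depending
only on $k$, with the following property. For every $Q\in\mathcal Q$ all the
$Q_i$ lie in $B$, and there is an index $l=l(Q)\neq0$ such that the cubes
$Q_i$, $i\ne l$, are transversal.

\medskip

{\bf Counting the pieces.} Let the sets $E_i$ be as in Proposition
\ref{offdiag}. Fix $Q\in\mathcal Q$, $j\in\mathbb Z$ and dyadic numbers
$\eta_0,\dots,\eta_{k+1}\le1$. Let $\cW$ be the set of all $w$ for which
\[
2^j\le|a_w|<2^{j+1}\quad\text{and}\quad
\eta_i/2<|a_w^{-1}E_i\cap Q_i|\le\eta_i,\quad0\le i\le k+1 .
\]
With $l=l(Q)$, put
\[
\tau=\prod_{i\ne l}\eta_i,\qquad\eta_+=\max_{0\le i\le k+1}\eta_i,\qquad
\eta_-=\min_{0\le i\le k+1}\eta_i .
\]

\begin{lemma}\label{count}
The number $2^{jk}\#\cW$ is bounded by a constant times each of
\[
{\rm(i)}\ \ V_0V^{k-1}\tau^{-1},\qquad
{\rm(ii)}\ \ V^k\eta_+\tau^{-1},\qquad
{\rm(iii)}\ \ V^k\eta_+^{-2k+3/4}.
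\]
\end{lemma}

\begin{proof}
The proof uses only that the points $a_w\cdot z_0$ are $1$-separated. So
after a dilation we may assume $j=0$. Write $E_{i,w}=E_i\cap a_wQ_i$; then
$|E_{i,w}|\approx\eta_i$ for $w\in\cW$. We first show that for
$x\in(\R^k)^{k+1}$ with $D(x)\neq 0$,
\begin{equation}\label{mult}
\#\{w\in\cW:x_0,\dots,x_k\in a_wB\}\lc|D(x)|^{1-k}.
\end{equation}
Let $\mathcal U$ be the set of $a\in\fA$ that move $z_0$ by less than $1/2$.
The sets $a_w\mathcal U$ are disjoint and have equal left Haar measure. If
$w$ is counted in \eqref{mult} and $a=(A,b)\in a_w\mathcal U$, then
$|a|\approx1$ and all $a^{-1}x_i$ are $O(1)$. For given $A$ this confines $b$
to a set of measure $O(1)$. Moreover the matrix
$Z=A^{-1}(x_1-x_0,\dots,x_k-x_0)$ is bounded, and $|\det Z|\approx|D(x)|$.
Since $|\det A|^{-k}dA=|\det Z|^{-k}dZ$, inequality \eqref{det0} bounds the
Haar measure of all these $a$ by $C|D(x)|^{1-k}$. This proves \eqref{mult}.

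(i) On $\prod_{i\ne l}E_{i,w}$ we have $|D|\approx1$. By \eqref{mult} these
product sets have bounded overlap, and each has measure $\approx\tau$. Apply
\eqref{det}, remembering that $l\ne0$.

(ii) Fix $m\ne l$. Let $T_w$ be the set of simplices
$x\in\prod_{i\ne l}E_{i,w}$ in which the facet opposite to $x_m$ has maximal
$(k-1)$-dimensional volume. We claim that, once this facet is given, only
$O(1)$ of the sets $T_w$ contain a simplex with that facet. Complete the facet
to a simplex $x^*$ with $|D(x^*)|=1$, by a point on the normal line through
one of its vertices. Let $a^*\in\fA$ map the standard simplex to $x^*$.
Suppose $x\in T_w$ has the given facet. By maximality, the orthogonal
projection of $x_m$ to the hyperplane of the facet has barycentric
coordinates in $[-1,1]$. Since $|D(x)|\approx1$, the heights of $x$ and $x^*$
are comparable. So $(a^*)^{-1}x$ is a bounded simplex of volume $\approx1$,
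and the same is true of $a_w^{-1}x$. Therefore $(a^*)^{-1}a_w$ lies in a
fixed compact set, and the claim follows from \eqref{discrete}. Integrating
in $x_m$ first, we get $\sum_{w\in\cW}|T_w|\lc\eta_+V^k$. Summation in $m$
gives $\tau\,\#\cW\lc\eta_+V^k$.

(iii) Choose $i$ with $\eta_i=\eta_+$. By \eqref{det} we have
$c\eta_+\le|D|\le C$ on at least half of $(E_{i,w})^{k+1}$. Using
\eqref{mult}, and then \eqref{det} for dyadic $\delta\in[c\eta_+,2C]$, we get
\[
\eta_+^{k+1}\#\cW\lc\sum_\delta\delta^{1-k}\cdot\delta V^k
\lc V^k\eta_+^{2-k}\log(2/\eta_+),
\]
which is stronger than (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{offdiag}]
Let $U=\prod_{i=0}^{k+1}\cE f_i$ and
\[
U_w(\xi)=\int e^{i\inn\xi{\Phi(x)}}\phi_w(\Phi(x))\prod_{i=0}^{k+1}f_i(x_i)\,dx,
\qquad U^j=\sum_{2^j\le|a_w|<2^{j+1}}U_w .
\]
Almost every tuple spans, so $U=\sum_jU^j$ with uniform convergence. We shall
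prove that for all $r$ in a neighborhood of $r_0$,
\begin{equation}\label{Uj}
\|U^j\|_r^r\lc2^{j(k+2)(r-r_0)}\cN .
\end{equation}

Change variables by $a_w$ as in \eqref{aff}. The functions
$\phi_w(a_w\cdot z)$ are supported in $\mathcal K$ and are uniformly bounded
Fourier multipliers of $L^r$. Hence
\begin{equation}\label{Uw}
\|U_w\|_r^r\lc|a_w|^{(k+2)(r-1)}\sum_{Q\in\mathcal Q}
\Big\|\prod_{i=0}^{k+1}\cE g_{i,w}^Q\Big\|_r^r,\qquad
g_{i,w}^Q=(f_i\circ a_w)\chi_{Q_i}.
\end{equation}
Fix $Q$, $j$ and the $\eta_i$, and let $w\in\cW$. Put
$\mu=\min_{i\ne l}\eta_i$ and
\[
\Theta=\tau^{k+1}\mu^{k-1}\eta_l^k .
\]
The function $M=\prod_{i\ne l}\cE g^Q_{i,w}$ satisfies
$\|M\|_2\lc(\tau^{k+1}\mu^{k-1})^{1/q}$ by Lemma \ref{L2}. It satisfies
$\|M\|_{r_*}\lc1$ by Theorem \ref{trans}, and trivially
$\|M\|_\infty\lc1$. By \eqref{linear},
$\|\cE g^Q_{l,w}\|_s\lc\eta_l^{k/q}$ for every $s>q$. Now
$1/r_0=1/2+1/q$. So if $r$ is close to $r_0$, on either side, we may write
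$1/r=1/r_1+1/s$ with $s>q$ and $r_1$ close to $2$. Interpolating the bounds
for $M$ and using H\"older's inequality, we find that for any $\eps>0$
\begin{equation}\label{local}
\Big\|\prod_{i=0}^{k+1}\cE g^Q_{i,w}\Big\|_r^r\lc\Theta^{\frac1{k+2}-\eps},
\end{equation}
provided that $r$ is sufficiently close to $r_0$.

Raise the three bounds of Lemma \ref{count} to the powers $k+\frac12$,
$\frac12$ and $1$, and multiply them. The result is
\[
(2^{jk}\#\cW)^{k+2}\lc\cN^{k+2}\,\tau^{-k-1}\eta_+^{-2k+5/4}.
\]
One of $\mu$, $\eta_l$ equals $\eta_-$. Since $k\ge2$, this gives
$\mu^{k-1}\eta_l^k\le\eta_-\eta_+^{2k-2}$. Therefore
\[
(2^{jk}\#\cW)^{k+2}\,\Theta\lc\cN^{k+2}\eta_-\eta_+^{-3/4}
\le\cN^{k+2}\eta_-^{1/4}.
\]
We also have $\Theta\ge\eta_-^{k^2+4k}$. So for small $\eps$ the sum of
\eqref{local} over $w\in\cW$ is $O(2^{-jk}\cN\eta_-^c)$ with $c>0$. This can
be summed over all dyadic $\eta_i\le1$ and over $Q\in\mathcal Q$. By
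\eqref{orth} and \eqref{Uw} we obtain
$\|U^j\|_r^r\lc2^{j(k+2)(r-1)-jk}\cN$, which is \eqref{Uj}.

We finish with Bourgain's summation argument \cite{Bo}. Fix $r_-<r_0<r_+$
for which \eqref{Uj} holds. Given $\la>0$, let $U_+$ be the sum of the $U^j$
with $2^{j(k+2)}\le\la$, and let $U_-=U-U_+$. Summing geometric series we get
$\|U_\pm\|_{r_\pm}^{r_\pm}\lc\la^{r_\pm-r_0}\cN$. Chebyshev's inequality now
gives $|\{|U|>\la\}|\lc\la^{-r_0}\cN$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
We may assume that $E_0$ has the smallest measure. For $O\in G$ the first
column of $xO$ is $xt=\sum_it_ix_i$, where $t$ is uniformly distributed on the
$(k-1)$-dimensional sphere
\[
\Sigma=\Big\{t\in\R^{k+1}:\sum t_i=\sum t_i^2=1\Big\}.
\]
This sphere is covered by the sets
$\Sigma_j=\{t\in\Sigma:|t_j|\ge(k+1)^{-1/2}\}$. By Plancherel's theorem and
\eqref{hnorm},
\begin{equation}\label{Sj}
\Big\|\prod_{i=0}^k\cE f_i\Big\|_2^2
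\lc\sum_{j=0}^k\int_{E_0\times\dots\times E_k}|S_j(x)|\,dx,
\end{equation}
where $S_j(x)=\{t\in\Sigma_j:xt\in E_0\}$.

We estimate these averages by the method of \cite{O1}. Fix $j$ and the points
$x_i\in E_i$, $i\ne j$, and consider the map
\[
\Psi:\R^k\times\Sigma^k\to(\R^k)^k,\qquad
\Psi(x_j,t^1,\dots,t^k)=(xt^1,\dots,xt^k).
\]
Both sides have dimension $k^2$. Let $\omega^m\in\mathbf 1^\perp$ be the outer
unit normal of $\Sigma$ at $t^m$. The differential of $xt^m$ is
$t_j^m\dot x_j+x\dot t^m$, where $\dot t^m\in\mathbf 1^\perp$ is orthogonal to
$\omega^m$. For $x_j\in E_j$ the map $x:\mathbf 1^\perp\to\R^k$ and its
inverse are bounded, by transversality. Hence on $E_j\times\Sigma_j^k$ the
Jacobian of $\Psi$ is comparable to $|\det(\omega^1,\dots,\omega^k)|$. By
B\'ezout's theorem each point has $O(1)$ preimages at which the Jacobian does
not vanish. Thus
\[
\int_{E_j}\int_{S_j(x)^k}|\det(\omega^1,\dots,\omega^k)|\,dt\,dx_j\lc|E_0|^k .
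\]
For $S\subset\Sigma$, apply \eqref{det0} to the cone over $S$ with vertex at
the center of $\Sigma$. It shows that the determinant is at least $c|S|$ on
half of $S^k$. So $\int_{E_j}|S_j(x)|^{k+1}dx_j\lc|E_0|^k$, and
\[
\int_{E_j}|S_j(x)|\,dx_j\lc(|E_j||E_0|)^{\frac k{k+1}}
\le|E_j||E_0|^{\frac{k-1}{k+1}} .
\]
Insert this in \eqref{Sj}.
\end{proof}

\section{Proof of Theorem \ref{trans}}\label{transsect}

Call points $c_0,\dots,c_{k+1}\in B$ {\it $\nu$-generic} if $|D|\ge\nu$ for any
$k+1$ of them. We first show that near such points there is a
$(k+2)$-linear estimate at the exponent $2n/k=k+3$, with polynomial
dependence on $\nu$. For $k=2$, an estimate at this exponent with more
factors was used by Bourgain and Demeter \cite{BD}. What matters here is that
$k+3\le q-1$.

\begin{lemma}\label{broad}
There is $C_0$ with the following property. Let $c_0,\dots,c_{k+1}$ be
$\nu$-generic, $\nu\le1/2$. Let $g_j$ be supported in the ball $B_j$ of radius
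$\nu^{C_0}$ about $c_j$, with $\|g_j\|_2\le1$. Then for $0<\la\le1$,
\[
\big|\{\xi:\min_j|\cE g_j(\xi)|>\la\}\big|\lc\nu^{-C_0}\la^{-q+1/2}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the space of symmetric arrays $(u_{ij})_{i\ne j}$,
$0\le i,j\le k+1$, modulo constant arrays. Let $H_j$ be the space of vectors
indexed by $i\ne j$, modulo constant vectors. Let $L_j:H\to H_j$ select the
$j$th row. Then $\dim H=n$, $\dim H_j=k$ and $\bigcap_j\ker L_j=0$. With
$\beta=\frac{k+3}{2(k+2)}$ we claim that
\begin{equation}\label{BLcond}
\Delta(W):=\dim W-\beta\sum_j\dim L_jW\le0
\end{equation}
for every subspace $W\subset H$. Note that $\Delta(H)=0$. Since
\[
\Delta(W+W')+\Delta(W\cap W')\ge\Delta(W)+\Delta(W'),
\]
there is a largest subspace $W$ that maximizes $\Delta$. It is invariant
under all permutations of the indices. The permutations fixing $j$ act
irreducibly on $H_j$. So either $L_jW=0$ for all $j$, and then $W=0$, or
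$L_jW=H_j$ for all $j$, and then $\Delta(W)=\dim W-n$. In both cases
$\Delta(W)\le0$, as claimed.

This one datum describes all generic configurations. Write a polynomial $P$
of degree at most two as $P(x)=b_P(\tilde x,\tilde x)$, where $\tilde x=(1,x)$
and $b_P$ is a symmetric bilinear form. For $i\ne j$ put
\[
u_{ij}=b_P(\tilde c_i,\tilde c_j)=P(c_j)+\tfrac12\inn{\nabla P(c_j)}{c_i-c_j}.
\]
By Cramer's rule there is a relation $\sum_it_i\tilde c_i=0$ with
$\nu\le|t_i|\lc1$. It expresses $b_P(\tilde c_j,\tilde c_j)$ in terms of the
$u_{ij}$, so these numbers determine $P$. Constant polynomials correspond to
constant arrays. We thus obtain an isomorphism $T:\R^n\to H$ with
\[
L_jTP=J_j\nabla P(c_j),\qquad
J_jy=\big(\tfrac12\inn y{c_i}\big)_{i\ne j}\in H_j .
\]
The maps $T$, $J_j$ and their inverses have norms $O(\nu^{-C})$. Substitute
$x=c_j+\rho J_j^*z$ and $u=\rho TP$. Then
\[
P(x)=P(c_j)+\inn u{L_j^*z+\rho\,\mathsf Q_j(z)},
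\]
where $\mathsf Q_j$ is homogeneous quadratic with norm $O(\nu^{-C})$. We take
for $\rho$ a large power of $\nu$ and apply Lemma \ref{BBFL}. If $C_0$ is
large and $g_j\in L^2(B_j)$, we get
\begin{equation}\label{locmult}
\int_{B_R}\prod_j|\cE g_j|^{2\beta}
\lc_\eps\nu^{-C}R^\eps\prod_j\|g_j\|_2^{2\beta},\qquad0<\eps\le1,
\end{equation}
for every ball $B_R$ of radius $R\ge1$; here $C$ does not depend on $C_0$ or
$\eps$. The function $\prod_j\cE g_j$ has spectrum in a fixed ball, and
$2\beta\ge1$. So \eqref{locmult} remains true with the integral replaced by a
sum over any $1$-separated subset of $B_R$.

It remains to remove the dependence on $R$, for which we use a variant of the
argument in \cite{Ta}. Let $Z$ be a finite $1$-separated subset of the level
set in the lemma, and let $N=\#Z\ge1$. It suffices to bound $N$. Let
$R=C_1(N/\la)^4$ with $C_1$ large. Tiling $\R^n$ by cubes of side $R$, we find
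nonempty sets $Z_m\subset Z$ of diameter $O(R)$, at mutual distance at least
$R$, with $\sum_m\#Z_m\ge2^{-n}N$.

Fix $j$, and define $T_m:L^2(B_j)\to\ell^2(Z_m)$ by $T_mg=\cE g|_{Z_m}$. Van
der Corput's lemma, applied along parallel lines, gives
$|\cE\chi_{B_j}(\xi)|\lc|\xi|^{-1/2}$. Hence
$\|T_mT_{m'}^*\|\lc NR^{-1/2}$ for $m\ne m'$. Let $\Pi_m$ be the spectral
projection of $T_m^*T_m$ for the interval $(\la^2/4,\infty)$. Then
$\Pi_m=A_mT_m$ with $\|A_m\|\le2/\la$. So for $m\ne m'$,
\[
\|\Pi_m\Pi_{m'}\|\le4\la^{-2}\|T_mT_{m'}^*\|\le1/N
\]
if $C_1$ is large enough. By Schur's test the functions $g_{j,m}=\Pi_mg_j$
satisfy $\sum_m\|g_{j,m}\|_2^2\le2$. Also $|\cE g_{j,m}|>\la/2$ on $Z_m$,
because $\|T_m(I-\Pi_m)\|\le\la/2$. Now apply the discrete form of
\eqref{locmult}. Since $2\beta(k+2)=k+3\ge2$ and $\|g_{j,m}\|_2\le1$,
\[
\la^{k+3}\#Z_m\lc\nu^{-C}R^\eps\prod_j\|g_{j,m}\|_2^{2\beta}
\le\nu^{-C}R^\eps\sum_j\|g_{j,m}\|_2^2 .
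\]
Summing in $m$ we get $N\lc\nu^{-C}\la^{-k-3}(N/\la)^{4\eps}$. For small
$\eps$ this implies $N\lc\nu^{-2C}\la^{-k-7/2}$, and $k+7/2\le q-1/2$.
\end{proof}

Next we need a way to find generic points. By a {\it flat} we mean an affine
subspace of $\R^k$ of codimension two. Let $m_0=2^{k+1}$. We say that a set is
{\it $\delta$-spread} if it cannot be covered by the $\delta$-neighborhoods of
$m_0^2$ flats.

\begin{lemma}\label{geom}
Let $S_0,\dots,S_k$ be transversal and $\delta$-spread, with $\delta$
sufficiently small. Then $\bigcup_iS_i$ contains $k+2$ points that are
$\delta^{2k}$-generic.
\end{lemma}

\begin{proof}
We choose $k+2$ points in succession, so that each has distance at least
$\delta^2$ from the affine span of any nonempty set of at most $k$ of its
predecessors. This implies the assertion. At each step there are at most
$m_0$ spans to avoid. If $S_0$ cannot be covered by the
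$\delta^2$-neighborhoods of $m_0$ hyperplanes, all the points can be taken
from $S_0$.

Otherwise, since $S_0$ is $\delta$-spread, there is a hyperplane $\pi$ such
that the part $S'$ of $S_0$ within $\delta^2$ of $\pi$ cannot be covered by
the $\delta$-neighborhoods of $m_0$ flats. By transversality some $S_j$ has
distance $\gtrsim1$ from $\pi$. Take the first two points $b_1,b_2$ in $S_j$,
at distance at least $\delta$ from each other.

We take the other $k$ points from $S'$. For this it suffices to check that
each span can be avoided by staying outside the $\delta$-neighborhood of one
flat. A span which involves neither $b_1$ nor $b_2$ is generated by at most
$k-1$ points, so it lies in a flat. Any other span lies in a hyperplane
$\pi'$ through $b_1$ or $b_2$. If some point of $B$ is within $\delta^2$ of
both $\pi$ and $\pi'$, then the angle between them is $\gtrsim1$. All such
points are then within $O(\delta^2)$ of the flat $\pi\cap\pi'$.
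\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Let $|f_i|\le1$. We first prove that for some $c>0$ the set
$\mathcal O_\la=\{\xi:\min_i|\cE f_i(\xi)|>\la\}$ satisfies
\begin{equation}\label{minset}
|\mathcal O_\la|\lc\la^{-q+c},\qquad0<\la\le1 .
\end{equation}
By \eqref{linear} we may assume that $\la$ is small. For a small parameter
$\rho$, define
\[
\delta_m=\rho^{(4k)^m}\ \ (1\le m\le m_0^2),\qquad\delta=\delta_{m_0^2},\qquad
\nu=\delta^{2k},\qquad\sigma=\nu^{C_0+1}.
\]
Tile $\R^k$ by cubes $I$ of side $\sigma$. For each $I$ that meets $X_i$, fix
a point $x_{i,I}\in I\cap X_i$. Put
\[
S_i(\xi)=\{x_{i,I}:|\cE[f_i\chi_I](\xi)|>\sigma^{k+1}\la\}.
\]

Suppose first that all the sets $S_i(\xi)$ are $\delta$-spread. By Lemma
\ref{geom}, $\xi$ then belongs to one of $O(\sigma^{-k(k+2)})$ level sets to
which Lemma \ref{broad} applies, with $\sigma^{k+1}\la$ in place of $\la$. So
these $\xi$ form a set of measure $O(\rho^{-C_2}\la^{-q+1/2})$, for some
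$C_2\ge1$.

Now suppose that $\xi\in\mathcal O_\la$ and that some $S_i(\xi)$ is covered by
the $\delta$-neighborhoods of flats $\pi_m$, $1\le m\le m_0^2$. Flats form a
manifold of dimension $2k-2$. Hence for each $m$ we can fix a family
$\mathcal R_m$, independent of $\xi$, consisting of $O(\delta_m^{2-2k})$ sets
with two properties. Each member is a union of cubes $I$ and has measure
$O(\delta_m^2)$. For every flat, some member contains all points of $B$ within
$\delta_m$ of that flat. Choose $R_m\in\mathcal R_m$ corresponding to $\pi_m$.
The cubes outside $\bigcup_mR_m$ contribute $O(\sigma\la)$ to $\cE f_i(\xi)$.
So for some $m$ we have
\[
|\cE[f_i\chi_Y](\xi)|\ge\frac{\la}{2m_0^2},\qquad
Y=R_m\setminus(R_1\cup\dots\cup R_{m-1}).
\]
For given $m$ the number of possible sets $Y$ is
\[
\lc\prod_{m'\le m}\delta_{m'}^{2-2k}\le\delta_m^{1-2k}.
\]
For each of them, \eqref{linear} gives
$\|\cE[f_i\chi_Y]\|_s^s\lc|Y|^{s-k-2}\lc\delta_m^{2k}$ when $s>q$. By
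Chebyshev's inequality, the points $\xi$ of this second kind form a set of
measure $O(\rho\la^{-s})$.

Altogether $|\mathcal O_\la|\lc\rho^{-C_2}\la^{-q+1/2}+\rho\la^{-s}$. Taking
$c=1/(8C_2)$, $\rho=\la^{2c}$ and $s=q+c$, we obtain \eqref{minset}.

Finally let $\vartheta>0$ be small. If $\prod_i|\cE f_i(\xi)|>\la^{k+1}$, then
either $\xi\in\mathcal O_{\la^{1+k\vartheta}}$ or
$\max_i|\cE f_i(\xi)|>\la^{1-\vartheta}$. We use \eqref{minset} in the first
case, and \eqref{linear} with $s$ close to $q$ in the second. This gives, for
some $c'>0$,
\[
\Big|\Big\{\prod_{i=0}^k|\cE f_i|>\la^{k+1}\Big\}\Big|
\lc(\la^{k+1})^{-2+c'},\qquad0<\la\le1 .
\]
Since the product is bounded, the theorem holds for every $r_*>2-c'$.
\end{proof}

\section{Lower bounds}\label{lower}

We show that $\cE$ maps $L^{p,s}$ to $L^{q,t}$ only if $t=\infty$ and
$s\le q$. Let $g(x)=e^{-|x|^2}$, and write
$\inn\xi{\Gamma(x)}=\inn bx+\inn{Ax}x$ with $A$ symmetric. Then
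\[
|\cE g(\xi)|=\pi^{k/2}\det(I+A^2)^{-1/4}
\exp\big(-\tfrac14\inn{(I+A^2)^{-1}b}b\big).
\]
For large $R$, the matrices with one eigenvalue in $[R,2R]$ and the others in
$[-1,1]$ form a set of measure $\approx R^k$. For each of them the exponential
factor is $\approx1$ on a set of $b$ of measure $\approx R$, and there
$|\cE g|\approx R^{-1/2}$. Thus
\begin{equation}\label{tail}
|\{|\cE g|>\la\}|\ge c\la^{-q}\quad\text{for all sufficiently small }\la .
\end{equation}
In particular $\cE g\notin L^{q,t}$ for $t<\infty$.

By \eqref{aff}, the functions $g_j(x)=2^{-jk/p}g(2^{-j}x)$ satisfy
\eqref{tail} with the same constant $c$. Given $N$, fix one $\la$ that is
admissible for $g_1,\dots,g_N$, and put
\[
f_N(x)=\sum_{j=1}^Ne^{-i\inn{\xi_j}{\Gamma(x)}}g_j(x),\qquad
\text{so that}\qquad\cE f_N=\sum_{j=1}^N\cE g_j(\cdot-\xi_j).
\]
Each $\cE g_j$ tends to zero at infinity. If the points $\xi_j$ are far enough
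apart, it follows that $|\{|\cE f_N|>\la/2\}|\ge cN\la^{-q}$. Hence
$\|\cE f_N\|_{q,\infty}\gtrsim N^{1/q}$. On the other hand
$|f_N(x)|\lc(1+|x|)^{-k/p}e^{-|2^{-N}x|^2/2}$, so $\|f_N\|_{p,s}\lc N^{1/s}$.
Letting $N\to\infty$ we conclude that $s\le q$.

\appendix

\section{Multilinear restriction with uniform constants}

The next lemma is Theorem 1.3 of \cite{BBFL}, except that the constants are
asserted to be uniform in the surfaces. To make the uniformity visible we
recall the proof, which follows Bennett, Carbery and Tao \cite{BCT}. Let $H$,
$H_j$, $L_j$ and $\beta$ be as in the proof of Lemma \ref{broad}, with fixed
Euclidean structures.

\begin{lemma}\label{BBFL}
There is $\delta_0>0$ such that the following holds. Let
$\Sigma_j(z)=L_j^*z+\mathsf Q_j(z)$, where $\mathsf Q_j:H_j\to H$ is
homogeneous quadratic of norm at most $1$. Then for $\eps>0$ and every ball
$B_R\subset H$ of radius $R\ge1$,
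\[
\int_{B_R}\prod_{j=0}^{k+1}\Big|\int_{|z|\le\delta_0}
e^{i\inn u{\Sigma_j(z)}}g_j(z)\,dz\Big|^{2\beta}du
\le C_{k,\eps}R^\eps\prod_{j=0}^{k+1}\|g_j\|_2^{2\beta}.
\]
\end{lemma}

\begin{proof}
By \eqref{BLcond}, the equality $\Delta(H)=0$ and the criterion of
\cite{BCCT}, the maps $L_j$ with the exponents $\beta$ have a finite
Brascamp--Lieb constant. The multilinear Kakeya inequality
\cite[Theorem 1.2]{BBFL} therefore applies. After rescaling and the usual
insertion of weights $c_T\ge0$, it states that
\begin{equation}\label{kakeya}
\int_{B_{2R}}\prod_j\Big(\sum_{T\in\mathbb T_j}c_T\chi_T\Big)^\beta
\lc_\eps R^{n/2+\eps}\prod_j\Big(\sum_{T\in\mathbb T_j}c_T\Big)^\beta .
\end{equation}
Here $\mathbb T_j$ is any family of $R^{1/2}$-neighborhoods of affine
$(n-k)$-planes whose directions are sufficiently close to $\ker L_j$. Choose
$\delta_0$ so small that on $|z|\le\delta_0$ the map $\Sigma_j$ is
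bi-Lipschitz and its normal spaces are admissible in \eqref{kakeya}. This
choice does not depend on the $\mathsf Q_j$.

Let $A(R)$ be the best constant in
\[
\int_{B_R}\prod_j|F_j|^{2\beta}\le A(R)\prod_j\big(R^{k-n}\|F_j\|_2^2\big)^\beta ,
\]
taken over all $\mathsf Q_j$, all $B_R$, and all $F_j$ with spectrum in the
$R^{-1}$-neighborhood of $\Sigma_j(\{|z|\le\delta_0\})$. Bernstein's inequality
gives $A(R)\lc1$ for $1\le R\le4$. For $R\ge4$, split
$F_j=\sum_\theta F_{j,\theta}$ according to a partition of the spectrum into
pieces of diameter $O(R^{-1/2})$. Each piece is within $O(R^{-1})$ of a
tangent plane, uniformly in $\mathsf Q_j$. Let $\zeta$ be a Schwartz function
with $|\zeta|\ge1$ on the unit ball and with spectrum in the ball of radius
$1/2$. Put $\zeta_y(u)=\zeta(R^{-1/2}(u-y))$. By orthogonality and the
uncertainty principle,
\[
R^{\frac{k-n}2}\|\zeta_yF_j\|_2^2
\lc R^{\frac k2}\sum_\theta|F_{j,\theta}|^2*\omega_\theta(y)
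\lc R^{k-n}\sum_{T\in\mathbb T_j}c_T\chi_T(y),
\]
with $\sum_{T\in\mathbb T_j}c_T\lc\|F_j\|_2^2$. Here $\omega_\theta$ is an
$L^1$-normalized weight adapted to a box with $k$ tangential sides $R^{1/2}$
and $n-k$ normal sides $R$. Apply the definition of $A(R^{1/2})$ to the
functions $\zeta_yF_j$ on the ball of radius $R^{1/2}$ about $y$. Then
integrate over $y\in B_{2R}$, divide by $R^{n/2}$ and use \eqref{kakeya}. We
obtain $A(R)\le C_\eps R^\eps A(R^{1/2})$, and by iteration
$A(R)\lc_\eps R^{3\eps}$.

The lemma follows by taking for $F_j$ the $j$th oscillatory integral,
multiplied by a dilate of $\zeta$ adapted to $B_R$. For this choice
Plancherel's theorem gives $\|F_j\|_2^2\lc R^{n-k}\|g_j\|_2^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.-G. Bak and S. Lee, {\it Restriction of the Fourier transform
to a quadratic surface in $\R^n$}, Math. Z. {\bf 247} (2004), 409--422.

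\bibitem{BOS} J.-G. Bak, D. M. Oberlin and A. Seeger, {\it Restriction of
Fourier transforms to curves and related oscillatory integrals}, Amer. J.
Math. {\bf 131} (2009), 277--311.

\bibitem{BCSS} W. Beckner, A. Carbery, S. Semmes and F. Soria, {\it A note on
restriction of the Fourier transform to spheres}, Bull. London Math. Soc.
{\bf 21} (1989), 394--398.

\bibitem{BBFL} J. Bennett, N. Bez, T. C. Flock and S. Lee, {\it Stability of
the Brascamp--Lieb constant and applications}, Amer. J. Math. {\bf 140}
(2018), 543--569.

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, {\it The
Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom.
Funct. Anal. {\bf 17} (2008), 1343--1415.

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, {\it On the multilinear
restriction and Kakeya conjectures}, Acta Math. {\bf 196} (2006), 261--302.

\bibitem{Bo} J. Bourgain, {\it Estimations de certaines fonctions maximales},
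C. R. Acad. Sci. Paris S\'er. I Math. {\bf 301} (1985), 499--502.

\bibitem{BD} J. Bourgain and C. Demeter, {\it Mean value estimates for Weyl
sums in two dimensions}, J. London Math. Soc. {\bf 94} (2016), 814--838.

\bibitem{BG} J. Bourgain and L. Guth, {\it Bounds on oscillatory integral
operators based on multilinear estimates}, Geom. Funct. Anal. {\bf 21}
(2011), 1239--1295.

\bibitem{Ch1} M. Christ, {\it Restriction of the Fourier transform to
submanifolds of low codimension}, Ph.D. thesis, University of Chicago, 1982.

\bibitem{Ch2} M. Christ, {\it On the restriction of the Fourier transform to
curves: endpoint results and the degenerate case}, Trans. Amer. Math. Soc.
{\bf 287} (1985), 223--238.

\bibitem{Cr} S. Craig, {\it Failure of weak-type endpoint restriction
estimates for quadratic manifolds}, arXiv:2407.15034.

\bibitem{G1} P. T. Gressman, {\it On multilinear determinant functionals},
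Proc. Amer. Math. Soc. {\bf 139} (2011), 2473--2484.

\bibitem{G2} P. T. Gressman, {\it Fourier extension for extremal quadratic
submanifolds}, arXiv:1602.04789.

\bibitem{Mo} G. Mockenhaupt, {\it Bounds in Lebesgue spaces of oscillatory
integral operators}, Habilitationsschrift, Universit\"at Siegen, 1996.

\bibitem{O1} D. M. Oberlin, {\it Convolution with measures on hypersurfaces},
Math. Proc. Cambridge Philos. Soc. {\bf 129} (2000), 517--526.

\bibitem{O2} D. M. Oberlin, {\it A restriction theorem for a $k$-surface in
$\R^n$}, Canad. Math. Bull. {\bf 48} (2005), 260--266.

\bibitem{Pr} E. Prestini, {\it Restriction theorems for the Fourier transform
to some manifolds in $\R^n$}, Proc. Sympos. Pure Math. {\bf 35}, Part 1
(1979), 101--109.

\bibitem{STW} E. M. Stein, M. H. Taibleson and G. Weiss, {\it Weak type
estimates for maximal operators on certain $H^p$ classes}, Rend. Circ. Mat.
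Palermo (2), suppl. 1 (1981), 81--97.

\bibitem{Ta} T. Tao, {\it The Bochner--Riesz conjecture implies the
restriction conjecture}, Duke Math. J. {\bf 96} (1999), 363--375.

\bibitem{TVV} T. Tao, A. Vargas and L. Vega, {\it A bilinear approach to the
restriction and Kakeya conjectures}, J. Amer. Math. Soc. {\bf 11} (1998),
967--1000.

\bibitem{Z} A. Zygmund, {\it On Fourier coefficients and transforms of
functions of two variables}, Studia Math. {\bf 50} (1974), 189--201.

\end{thebibliography}

\end{document}
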